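\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thmbis}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}\def\GL{\mathrm{GL}}
\def\HH{\mathcal{H}}\def\V{\mathcal{V}}\def\M{\mathcal{M}}
\def\A{\mathcal{A}}\def\E{\mathcal{E}}\def\cc{\mathcal{C}}
\def\G{\Gamma}\def\Sg{\Sigma}\def\g{\gamma}\def\s{\sigma}
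\def\e{\varepsilon}\def\vp{\varphi}\def\ka{\kappa}
\def\wc{\widetilde{\chi}}\def\wT{\widetilde{T}}
\def\bsh{\backslash}
\def\le{\leqslant}\def\ge{\geqslant}

\title[Trace formula and the Farey tessellation]{The trace formula for Hecke
operators\\ via the Farey tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Popa's formula for the trace of a double coset
operator on modular forms plus cusp forms, for any finite index subgroup of the
modular group, any weight $k\ge2$ and any Nebentypus. We let the operator act
on step functions on the Farey tessellation, and find the contribution of each
conjugacy class by comparing two signs. The argument uses neither period
polynomials nor the theorem of Popa and Zagier on which the original proof
depends, and it needs no hypothesis on the number of cosets.
\end{abstract}

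\maketitle

\section{Introduction and statement of results}

Fix a subgroup $\G$ of finite index in $\G_1=\SL_2(\Z)$, a finite order
character $\chi$ of $\G$, and a weight $k\ge2$. A double coset $\Sg$ of $\G$
gives an operator $[\Sg]$ on the space $M_k(\G,\chi)$ of modular forms and on
the space $S_k^c(\G,\chi)=\ov{S_k(\G,\ov\chi)}$ of anti-holomorphic cusp forms.
Popa \cite[Theorem 1]{P} expressed
\begin{equation}\label{traces}
\tr\big([\Sg],M_k(\G,\chi)\oplus S_k^c(\G,\chi)\big)
\end{equation}
as a sum over the conjugacy classes in $\Sg$. The purpose of this paper is to
prove his formula by a simpler method.

As in \cite{P}, the Eichler--Shimura isomorphism turns \eqref{traces} into a
trace on group cohomology. We compute that trace in two steps, both based on
the function $h(z)=\sgn\re z$. First we represent cohomology classes by
functions which are constant on Farey triangles. The matrix of the Hecke
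operator can then be read off, and its trace is expressed through the signs
$h(M\rho)$, where $\rho=e^{\pi i/3}$ and $M$ runs over integral matrices
(Proposition~\ref{Ptrace}). Second, for almost all $M$ in a non-scalar conjugacy
class, $h(M\rho)$ is the value of $h$ at a fixed point of $M$, apart from a
correction for triangular matrices (Lemma~\ref{Lsign}). Changing finitely many
signs does not affect the contribution of the class, and after the change this
contribution is evident (Proposition~\ref{Pclass}).

The proof in \cite{P} follows Zagier's idea \cite{Z} of obtaining the trace from
the conjugacy class sums of one universal Hecke element, and we keep this idea.
Its hard part is a theorem of Popa and Zagier \cite[Theorem 1]{PZ}. That theorem
requires a structure theory for the elements which preserve the period
relations, an explicit element defined by systems of inequalities, and a
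verification of its relations. Here Lemma~\ref{Lsign} and
Proposition~\ref{Pclass} take the place of all this. We also do without the
invariant pairing and the Hecke-equivariant Shapiro lemma, and hence without the
hypothesis
\begin{equation}\label{old}
|\G\bsh\Sg|=|\G_1\bsh\G_1\Sg|
\end{equation}
made in \cite{P}. Working modulo differences of conjugate matrices, and counting
elliptic classes by the position of their fixed points, are devices already
used in \cite{PZ}.

In later work \cite{P3}, Popa used Fox derivatives to carry out an analogue of
our first step for Fuchsian groups. For the modular group he evaluates the class
sums there by comparison with \cite{PZ}. The formula can also be reached from
the analytic trace formula on cusp forms, by computing the trace on Eisenstein
series; see \cite{P2}, which includes references to the classical proofs. Our
first step is Hopf's trace argument on the tree of the modular group \cite{Se},
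so it is an elementary relative of the topological trace formulas of Bewersdorff
\cite{B} and of Goresky and MacPherson \cite{GM}. The second step is close in
spirit to the link between fixed point indices and attracting ends for
self-maps of graphs \cite{GJLL,ZZ}. We use no result from these works. Our
inputs are basic facts about the modular group and its Farey tessellation,
together with the Eichler--Shimura theorem for cusp forms and the dimension
formulas in \cite{Sh}.

\subsection{Statement of results}
Let $\Sg$ be a double coset of $\G$ in its commensurator
$\R^\times\GL_2^+(\Q)$, and let $\wc:\Sg\to\C$ satisfy
$\wc(\g\s\g')=\chi(\g\g')^{-1}\wc(\s)$ for $\g,\g'\in\G$. With
$f|_k\sm abcd(z)=(cz+d)^{-k}f\big(\frac{az+b}{cz+d}\big)$, the forms in
$M_k(\G,\chi)$ obey $f|_k\g=\chi(\g)f$, and
\[
f|[\Sg]=\sum_{\s\in\G\bsh\Sg}(\det\s)^{k-1}\,\wc(\s)\,f|_k\s .
\]
For anti-holomorphic forms the factor $(cz+d)^{-k}$ is replaced by its complex
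conjugate.

A bar over a set of matrices denotes its image modulo $\pm1$. We write
$G=\ov\G_1=\PSL_2(\Z)$, and $G_M$, $\ov\G_M$ for the stabilizers of $M$ under
conjugation. For the $\ov\G$-conjugacy class $X$ of a matrix $M$, put
\[
\e_\G(X)=\begin{cases}
[G:\ov\G]/6=\operatorname{area}(\G\bsh\HH)/2\pi&\text{if $M$ is scalar,}\\[1mm]
\sgn\big((\tr M)^2-4\det M\big)\big/|\ov\G_M|&\text{otherwise,}
\end{cases}
\]
where $\HH$ is the upper half-plane and $1/\infty=0$. We abbreviate
$\e=\e_{\G_1}$. The polynomials $p_w$ are given by
$\sum_{w\ge0}p_w(t,n)x^w=(1-tx+nx^2)^{-1}$.

\begin{thm}\label{T1}
If $-1\in\G$, assume that $\chi(-1)=(-1)^k$. If $-1\notin\G$, assume that
$\Sg\cap-\Sg=\emptyset$. Then
\begin{multline*}
\tr\big([\Sg],M_k(\G,\chi)\oplus S_k^c(\G,\chi)\big)\\
=\sum_{X\subset\ov\Sg}p_{k-2}(\tr M_X,\det M_X)\,\wc(M_X)\,\e_\G(X)
+\delta_{k,2}\,\delta_{\chi,\mathbf 1}\sum_{\s\in\G\bsh\Sg}\wc(\s).
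\end{multline*}
Here $X$ runs over the $\ov\G$-conjugacy classes in $\ov\Sg$, the matrix
$M_X\in\Sg$ represents $X$, and $\delta$ is the Kronecker delta.
\end{thm}

The assumption for $-1\notin\G$ serves to fix the sign of $M_X$. It follows from
\eqref{old}, which says that the surjection $\G\s\mapsto\G_1\s$ is injective.
So Theorem~\ref{T1} contains \cite[Theorem 1]{P}. Finite unions of double cosets
are covered by additivity. The same computation also gives the other form of
the result stated in \cite{P}.

\begin{thmbis}[Second version]
The sum over $X$ in Theorem~\ref{T1} may be replaced by
\[
\sum_{X}p_{k-2}(\tr M_X,\det M_X)\,\cc^\chi_{\G,\Sg}(M_X)\,\e(X),
\]
taken over the $G$-conjugacy classes $X\subset\ov{\G_1\Sg\G_1}$, where
\[
\cc^\chi_{\G,\Sg}(M)=\sum_{\substack{A\in\ov\G\bsh G\\ \pm AMA^{-1}\in\Sg}}
(\pm1)^k\,\wc(\pm AMA^{-1}).
\]
Each $A$ is counted once, with a sign for which $\pm AMA^{-1}\in\Sg$.
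\end{thmbis}

Multiplying $\Sg$ by $\lambda>0$ multiplies both sides by $\lambda^{k-2}$. We
therefore assume from now on that $\Sg$ lies in the set $\M_n$ of integral
matrices of determinant $n$, for some $n\ge1$. If $\Sg=\G$, we may take
$\wc=\chi^{-1}$ by linearity.

Section~\ref{s2} contains the computation of the trace on cohomology.
Section~\ref{s3} recalls the passage to modular forms, and Section~\ref{s4}
combines the two.

\section{A trace formula on the cohomology of \texorpdfstring{$\G$}{Gamma}}\label{s2}

\subsection{The Farey tessellation}
Let $S=\sm0{-1}10$ and $U=\sm1{-1}10$, which fix $i$ and $\rho$ respectively.
Let $D\subset\HH$ be the open ideal triangle with vertices $0,1,\infty$, and let
$\ell$ be its side $\re z=0$. Their stabilizers in $G$ are $\{1,U,U^2\}$ and
$\{1,S\}$. The \emph{triangles} $AD$ and the \emph{lines} $A\ell$, for $A\in G$,
form a locally finite tessellation of $\HH$. We call $A\rho$ the \emph{center} of
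$AD$. The line $A\ell$ lies between the triangles $AD$ and $ASD$. Since each
line disconnects $\HH$, the adjacency graph of the triangles is a tree.

We use two functions on $\HH\cup\PP^1(\R)$. The first is
\[
h(z)=\sgn\re z,\qquad\text{with }\sgn0=0\text{ and }h(\infty)=0 .
\]
The second, $\tau$, equals $1$ on $D$, equals $1/2$ on the three sides of $D$,
and vanishes elsewhere, in particular on all of $\PP^1(\R)$. For every
$z\in\HH\cup\PP^1(\R)$ we have
\begin{equation}\label{rel}
h(z)+h(Sz)=0,\qquad h(z)+h(Uz)+h(U^2z)=1+2\tau(z).
\end{equation}
Indeed, the three signs in the second identity record the position of $z$
relative to the three sides of $D$. Up to order they are $(1,1,1)$ in $D$,
$(0,1,1)$ on a side, $(0,0,1)$ at a vertex, and $(-1,1,1)$ elsewhere.

Below, ``almost all'' means all but finitely many.

\begin{lemma}\label{Lfin}
Let $z,z'\in\HH$. Then $\tau(Mz)=0$ and $h(Mz)=h(Mz')$ for almost all
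$M\in\ov\M_n$.
\end{lemma}
\begin{proof}
As $G\bsh\ov\M_n$ is finite, we may take $M=B^{-1}M_0$ with $M_0$ fixed and
$B\in G$. If one of the equalities fails, then the closure of $BD$ meets the
compact segment from $M_0z$ to $M_0z'$. This happens for finitely many $B$.
\end{proof}

Thus the following functions on $\ov\M_n$ have finite support:
\begin{equation}\label{kappa}
\ka_0(M)=\frac{\tau(M\rho)}3,\qquad
\ka_1(M)=\frac{h(M\rho)-h(MS\rho)}4,\qquad \ka=\ka_1-\ka_0 .
\end{equation}

A \emph{step function} is a function from $\HH$ to a complex vector space which
is constant on each triangle, and whose value on each line is the mean of its
values on the two adjacent triangles. Its \emph{jumps} are
\[
\partial F(A)=F(A\rho)-F(AS\rho),\qquad A\in G.
\]
Because the triangles form a tree, every function $P$ on $G$ with $P(AS)=-P(A)$
equals $\partial F$ for a step function $F$, unique up to an additive constant.
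For every step function $F$ and all $z,z'\in\HH$ we have
\begin{align}
F(z)&=\frac13\sum_{B\in G}\tau(B^{-1}z)\,F(B\rho),\label{rec0}\\
F(z)-F(z')&=\frac14\sum_{B\in G}\big(h(B^{-1}z)-h(B^{-1}z')\big)\,\partial F(B).
\label{rec1}
\end{align}
The first formula holds because each triangle is $BD$ for three elements $B$. In
the second, both sides are step functions of $z$ which vanish at $z'$. They have
the same jumps, since across $A\ell$ only the terms $B=A$ and $B=AS$ change, each
by $\frac12\partial F(A)$.

\subsection{Double coset operators on step functions}\label{s22}
Let $V$ be a finite dimensional complex right $\ov\G$-module. Suppose that the
elements $\s\in\ov\Sg$ act linearly on $V$, with $v|(\g\s\g')=v|\g|\s|\g'$ for
$\g,\g'\in\ov\G$. Fix representatives $\s_j$ for $\ov\G\bsh\ov\Sg$. For any
function $F:\HH\to V$, set
\[
(F|g)(z)=F(gz)|g\quad(g\in\ov\G\cup\ov\Sg),\qquad F|[\Sg]=\sum_jF|\s_j .
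\]
We identify $V$ with the constant functions.

Let $\A$ be the space of all $F$ such that $\vp_F(\g):=F|\g-F$ is constant for
each $\g\in\ov\G$. Then $\vp_F$ is a cocycle:
$\vp_F(\g\g')=\vp_F(\g)|\g'+\vp_F(\g')$. Writing $\s_j\g=\g_j\s_{j'}$, where
$\g_j\in\ov\G$ and $j\mapsto j'$ is a permutation, we see that $F|[\Sg]\in\A$ and
\begin{equation}\label{coc}
\vp_{F|[\Sg]}(\g)=\sum_j\vp_F(\g_j)|\s_{j'} .
\end{equation}
The right side is the usual definition of $[\Sg]$ on $H^1(\ov\G,V)$.

\begin{prop}\label{Ptrace}
Let $R$ be a set of representatives for $\ov\G\bsh G$. Then
\[
\tr\big([\Sg],H^1(\ov\G,V)\big)-\tr\big([\Sg],V^{\G}\big)
=\sum_{A\in R}\ \sum_{\s\in\ov\Sg}\ka(A^{-1}\s A)\,\tr(\s,V).
\]
\end{prop}
\begin{proof}
Let $\E$ be the space of step functions in $\A$. Every cocycle $\vp$ is $\vp_F$
for some $F\in\E$. To see this, choose a finitely supported function $\psi$ on
the centers with $\sum_{\g\in\ov\G}\psi(\g z)=1$ for every center $z$, and define
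$F$ at the centers by $F(z)=-\sum_\g\psi(\g z)\vp(\g)$. The cocycle relation gives
$F|\g-F=\vp(\g)$. We therefore have an exact sequence
\begin{equation}\label{exact}
0\longrightarrow V^\G\longrightarrow\E^\G\longrightarrow\E/V
\xrightarrow{\ F\mapsto[\vp_F]\ }H^1(\ov\G,V)\longrightarrow0 .
\end{equation}

For $F\in\E$, let $\wT F$ be the step function which agrees with $F|[\Sg]$ at the
centers. It lies in $\E$ and has the same cocycle as $F|[\Sg]$. By \eqref{coc},
$\wT$ acts on the sequence \eqref{exact} and induces $[\Sg]$ on the two outer
terms. It remains to find its traces on the two middle terms.

Let $\V$ be the space of functions $P:G\to V$ with $P(\g A)|\g=P(A)$ for
$\g\in\ov\G$. Restriction to $R$ identifies $\V$ with $V^R$. The maps
$F\mapsto(A\mapsto F(A\rho))$ and $F\mapsto\partial F$ give isomorphisms
\begin{align*}
\E^\G&\simeq\V_0:=\{P\in\V:P(AU)=P(A)\},\\
\E/V&\simeq\V_1:=\{P\in\V:P(AS)=-P(A)\}.
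\end{align*}
Apply \eqref{rec0} and \eqref{rec1} with $z=\s_jA\rho$ and $z'=\s_jAS\rho$. They
show that, for $q=0,1$, the operator $\wT$ acts on $\V_q$ by
\begin{align*}
(K_qP)(A)&=\sum_j\sum_{B\in G}\ka_q(B^{-1}\s_jA)\,P(B)|\s_j\\
&=\sum_{B\in R}\ \sum_{\s\in\ov\Sg}\ka_q(B^{-1}\s A)\,P(B)|\s .
\end{align*}
For the second line we wrote the elements of $G$ as $\g^{-1}B$ with $B\in R$, and
put $\s=\g\s_j$. That line defines an endomorphism $K_q$ of all of $\V$. Its image
lies in $\V_q$, because $\ka_0(MU)=\ka_0(M)$ and $\ka_1(MS)=-\ka_1(M)$. Summing the
diagonal blocks $B=A$, we get
\[
\tr(\wT,\V_q)=\tr(K_q,\V)
=\sum_{A\in R}\ \sum_{\s\in\ov\Sg}\ka_q(A^{-1}\s A)\,\tr(\s,V).
\]
The alternating sum of the traces in \eqref{exact} is zero, which proves the
claim.
\end{proof}

\subsection{Sums over conjugacy classes}
Let $X\subset\ov\M_n$ be a non-scalar $G$-conjugacy class. We call $X$
\emph{split} if its elements $M$ are hyperbolic with fixed points in
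$\PP^1(\Q)$. In that case $G_M$ fixes two cusps, so it is trivial. For any other
hyperbolic $M$ the group $G_M$ is infinite, since the real quadratic order
$\Z[M]$ has infinitely many units of norm one. Hence $\e(X)$ is $-1/|G_M|$ for
elliptic classes, $1$ for split classes, and $0$ for the remaining ones.

For $M\in X$, let $\xi_M$ be the fixed point of $M$ in $\HH\cup\PP^1(\R)$, taking
the attracting one if $M$ is hyperbolic. The map $M\mapsto\xi_M$ is
\emph{equivariant}, meaning that $\xi_{AMA^{-1}}=A\xi_M$ for $A\in G$. If $X$ is
split, we also choose an equivariant map $M\mapsto\eta_M\in\HH$ with $\eta_M$ on
the axis of $M$, the geodesic joining its fixed points. This is possible because
$G_M$ is trivial. Define
\[
u(M)=\begin{cases}2h(\xi_M)-h(\eta_M)&\text{if $X$ is split,}\\
h(\xi_M)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{Lsign}
We have $h(M\rho)=u(M)$ for almost all $M\in X$.
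\end{lemma}
\begin{proof}
Write $M=\sm abcd$. By Lemma~\ref{Lfin} we may replace $h(M\rho)$ by
$h(Mi)=\sgn(ac+bd)$. Only finitely many $M\in X$ have $ad\ge0$ and $bc\ne0$,
because then $|a|+|d|=|\tr M|$ is fixed and $bc=ad-n$. Two cases remain.

\emph{Case $ad<0$.} Then $bc<0$ as well, so $ac$ and $bd$ have the same sign and
$h(Mi)=\sgn(ac)$. The fixed points of $M$ are the roots of $cz^2+(d-a)z-b$. Their
product $-b/c$ is positive, and their sum $(a-d)/c$ has the sign of $ac$. So $h$
equals $\sgn(ac)$ at the fixed points, and also along the axis if $M$ is
hyperbolic. Thus $u(M)=h(Mi)$.

\emph{Case $bc=0$.} Conjugation by $S$ changes the signs of both $h(Mi)$ and
$u(M)$, so we may assume that $c=0$ and $a,d>0$. Then $h(Mi)=\sgn b$. There is at
most one such $M\in X$ with $a=d$: an element of $G$ conjugating one to another
fixes $\infty$, so it is a translation and commutes with them. If $a\ne d$, then
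$X$ is split, and the axis of $M$ is the vertical line through $b/(d-a)$. For
$a<d$ we have $\xi_M=b/(d-a)$, so $h(\xi_M)=h(\eta_M)=\sgn b$. For $a>d$ we have
$\xi_M=\infty$, so $h(\xi_M)=0$ and $h(\eta_M)=-\sgn b$. In both cases
$u(M)=\sgn b$.
\end{proof}

\begin{prop}\label{Pclass}
For every $G$-conjugacy class $X\subset\ov\M_n$ we have
\[
\sum_{M\in X}\ka(M)=\e(X).
\]
\end{prop}
\begin{proof}
For scalar $M$ we have $\ka(M)=\frac12-\frac13=\frac16$. Let $X$ be non-scalar.
For a function $v:X\to\Q$, put
\[
Lv(M)=\frac16+\frac14\sum_{j=0}^1v(S^jMS^{-j})-\frac16\sum_{j=0}^2v(U^jMU^{-j}).
\]
By \eqref{rel} and $U\rho=\rho$, we have $\ka=Ls$ on $X$, where $s(M)=h(M\rho)$.
By Lemma~\ref{Lsign} the difference $s-u$ has finite support, so
\[
\sum_{M\in X}\big(Ls(M)-Lu(M)\big)
=\Big(\frac24-\frac36\Big)\sum_{M\in X}\big(s(M)-u(M)\big)=0 .
\]
It is therefore enough to sum $Lu$.

If $v(M)=h(z_M)$ for an equivariant map $M\mapsto z_M$, then \eqref{rel} gives
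$Lv(M)=-\tau(z_M)/3$. This is identically zero when the points $z_M$ lie in
$\PP^1(\R)$. When they lie in $\HH$, we fix $N\in X$ and find
\[
\sum_{M\in X}Lv(M)=-\frac1{3|G_N|}\sum_{A\in G}\tau(Az_N)=-\frac1{|G_N|},
\]
by \eqref{rec0} with $F=1$. Taking $z_M=\xi_M$ settles every class which is not
split. For a split class we use $L(2v-v')=2Lv-Lv'$, and the sum is
$2\cdot0-(-1)=1$.
\end{proof}

\begin{example*}
For $n=1$ we get $\sum\ka(M)M=\frac12(1-S)-\frac13(1+U+U^2)$, which is the element
$\wT_1$ of \cite{Z,PZ}.
\end{example*}

Together the two propositions give the main result of this section.

\begin{theorem}\label{Tcoh}
For $V$ as in Section~\ref{s22} we have
\[
\tr\big([\Sg],H^1(\ov\G,V)\big)-\tr\big([\Sg],V^{\G}\big)
=\sum_{X\subset\ov\Sg}\e_\G(X)\tr(M_X,V)=\sum_{Y\subset\ov\M_n}\e(Y)\,t(M_Y).
\]
Here $X$ runs over $\ov\G$-conjugacy classes and $Y$ over $G$-conjugacy classes,
with representatives $M_X$ and $M_Y$, and
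\[
t(M)=\sum_{\substack{A\in\ov\G\bsh G\\ AMA^{-1}\in\ov\Sg}}\tr(AMA^{-1},V).
\]
\end{theorem}
\begin{proof}
We group the terms of the finite sum in Proposition~\ref{Ptrace} in two ways.

Let $X$ and $Y$ be the $\ov\G$-class and the $G$-class of an element
$M\in\ov\Sg$. The map $(A,\g^{-1}M\g)\mapsto\ov\G_M\g A$ identifies $R\times X$
with $\ov\G_M\bsh G$. Hence, as $(A,\s)$ runs over $R\times X$, the element
$A^{-1}\s A$ covers $Y$ exactly $[G_M:\ov\G_M]$ times. By
Proposition~\ref{Pclass}, the coefficient of $\tr(M,V)$ contributed by $X$ is
$[G_M:\ov\G_M]\,\e(Y)=\e_\G(X)$. This gives the first expression.

Alternatively, the substitution $M=A^{-1}\s A$ turns the sum into
$\sum_M\ka(M)t(M)$. The function $t$ is constant on $G$-classes, so
Proposition~\ref{Pclass} gives the second expression.
\end{proof}

\section{The Eichler--Shimura isomorphism}\label{s3}

The material of this section is classical. Let $w=k-2$, and let $V$ be the space
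of complex polynomials in $x$ of degree at most $w$. With $|_{-w}$ the slash
operator of weight $-w$, we set
\[
P|\g=\chi(\g)^{-1}P|_{-w}\g\quad(\g\in\G),\qquad
P|\s=\wc(\s)\,P|_{-w}\s\quad(\s\in\Sg).
\]
Under the assumptions of Theorem~\ref{T1} these actions descend to $\ov\G$ and
$\ov\Sg$, and $\G\bsh\Sg=\ov\G\bsh\ov\Sg$. For $f\in M_k(\G,\chi)$ and
$g\in S_k^c(\G,\chi)$, define $F_{f,g}:\HH\to V$ by
\[
F_{f,g}(z)=\int_i^zf(t)(t-x)^w\,dt+\int_i^zg(t)(\bar t-x)^w\,d\bar t .
\]
For $M=\sm abcd\in\GL_2^+(\R)$ we have
\[
(Mt-Mx)^w(cx+d)^w\,d(Mt)=(\det M)^{k-1}(ct+d)^{-k}(t-x)^w\,dt .
\]
It follows that $F_{f,g}|\g-F_{f,g}$ and $F_{f,g}|[\Sg]-F_{f|[\Sg],\,g|[\Sg]}$
have zero differential, so they are constant. Thus $F_{f,g}\in\A$, and by
\eqref{coc} the map in the next theorem commutes with $[\Sg]$.

We also note that
\begin{equation}\label{inv}
\dim V^\G=\delta_{k,2}\,\delta_{\chi,\mathbf1}.
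\end{equation}
Indeed, $\ker\chi$ contains $\sm1N01$ and $\sm10N1$ for some $N\ge1$, and a nonzero
polynomial can be fixed by both only if $w=0$.

\begin{theorem}[Eichler--Shimura]\label{TES}
Sending $(f,g)$ to the class of the cocycle of $F_{f,g}$ gives an isomorphism
$M_k(\G,\chi)\oplus S_k^c(\G,\chi)\simeq H^1(\ov\G,V)$.
\end{theorem}

The theorem is often stated only for cusp forms or only for congruence
subgroups. We therefore recall how it follows from \cite[Theorem 8.4]{Sh},
according to which the map restricts to an isomorphism from $S_k\oplus S_k^c$
onto the parabolic cohomology.

\begin{proof}
Let $\G'=\ker\chi\cap\G(4)$, with $\G(4)$ the principal congruence subgroup. The
map for $\G$ is obtained from the map for $\G'$ by taking invariants under the
finite group $\G/\G'$, whose action on forms is twisted by $\chi^{-1}$. So we may
assume that $\chi=\mathbf1$ and $\G\subset\G(4)$. Then all cusps are regular, and
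$\G$ is free of rank $r=2p+m-1$, where $p$ is the genus and $m$ the number of
cusps. A cocycle is freely determined by its values on $r$ free generators, so by
\eqref{inv}
\[
\dim H^1(\ov\G,V)=(r-1)(k-1)+\delta_{k,2}.
\]
This equals $\dim M_k+\dim S_k$, since $\dim M_k=(k-1)(p-1)+km/2$ and
$\dim S_k=\dim M_k-m+\delta_{k,2}$ by \cite[\S2.6]{Sh}.

It remains to prove injectivity. If the class of $(f,g)$ vanishes, then $F_{f,g}$
is $\G$-invariant after adding a constant. Translations do not change the
coefficient of $x^w$ in an element of $V$, so this coefficient of $F_{f,g}(z)$ is
periodic in $z$. As $g$ is cuspidal, the constant term of $f$ at $\infty$ must
vanish. Conjugating by elements of $\G_1$ gives the same conclusion at every
cusp. So $f$ is a cusp form, and $f=g=0$ by the cited theorem.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{s4}

We apply Theorem~\ref{Tcoh} to the module $V$ of Section~\ref{s3}. By
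Theorem~\ref{TES}, the trace on $H^1(\ov\G,V)$ is \eqref{traces}. By \eqref{inv},
\[
\tr\big([\Sg],V^\G\big)
=\delta_{k,2}\,\delta_{\chi,\mathbf1}\sum_{\s\in\G\bsh\Sg}\wc(\s).
\]
If $\s\in\Sg$ has eigenvalues $\alpha$ and $\beta$, then $P\mapsto P|_{-w}\s$ has
eigenvalues $\alpha^j\beta^{w-j}$ for $0\le j\le w$. Hence
\[
\tr(\s,V)=\wc(\s)\,p_w(\tr\s,\det\s),
\]
and the first expression in Theorem~\ref{Tcoh} gives the first version of
Theorem~\ref{T1}. Since $p_w(-\tr M,\det M)=(-1)^kp_w(\tr M,\det M)$, we also have
\[
t(M)=p_w(\tr M,\det M)\,\cc^\chi_{\G,\Sg}(M).
\]
This vanishes outside $\G_1\Sg\G_1$, and the second expression gives the second
version. \qed

\begin{thebibliography}{GJLL}

\bibitem[B]{B} J. Bewersdorff, \emph{Eine Lefschetzsche Fixpunktformel f\"ur
Hecke-Operatoren}. Bonner Math. Schriften 164 (1985).

\bibitem[GJLL]{GJLL} D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, \emph{An index
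for counting fixed points of automorphisms of free groups}. Duke Math. J. 93
(1998), 425--452.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{The topological trace formula}.
J. Reine Angew. Math. 560 (2003), 77--150.

\bibitem[P1]{P} A. A. Popa, \emph{On the trace formula for Hecke operators on
congruence subgroups}. Proc. Amer. Math. Soc. 146 (2018); arXiv:1408.4998.

\bibitem[P2]{P2} A. A. Popa, \emph{On the trace formula for Hecke operators on
congruence subgroups, II}. Res. Math. Sci. 5 (2018); arXiv:1706.02691.

\bibitem[P3]{P3} A. A. Popa, \emph{A trace formula for Hecke operators on Fuchsian
groups}. Forum Math., doi:10.1515/forum-2024-0018; arXiv:2306.10396.

\bibitem[PZ]{PZ} A. A. Popa, D. Zagier, \emph{An elementary proof of the
Eichler--Selberg trace formula}. J. Reine Angew. Math. 762 (2020), 105--122;
arXiv:1711.00327.

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}. Springer, 1980.

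\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of
automorphic functions}. Princeton University Press, 1971.

\bibitem[Z]{Z} D. Zagier, \emph{Hecke operators and periods of modular forms}.
Israel Math. Conf. Proc. 3 (1990), 321--336.

\bibitem[ZZ]{ZZ} Q. Zhang, X. Zhao, \emph{Fixed point indices and fixed words at
infinity of selfmaps of graphs}. arXiv:2003.13940.

\end{thebibliography}

\end{document}
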